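\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bxi}{\vec{\xi}}
\newcommand{\bA}{\vec{A}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bff}{\vec{f}}
\newcommand{\ba}{\vec{a}}
\newcommand{\bc}{\vec{c}}
\newcommand{\bnu}{\vec{\nu}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Willmore Ends in Asymptotically Flat Spaces\\ via Cauchy's Formula}
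\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} {\it We give a short proof of the theorems of
Bernard and Rivi\`ere on the shape of a Willmore end with square-integrable
second fundamental form in an asymptotically flat space of arbitrary dimension.
The Willmore equation is read as a Cauchy--Riemann inequality for the normal
derivative of the mean curvature. In a suitable frame its coefficients are
quadratic in the second fundamental form, hence integrable, and Cauchy's formula
yields the decay. The hypothesis linking the decay of the metric to the
multiplicity of the end turns out to be unnecessary. One curvature exponent in
the original statement fails for ends of multiplicity one. We give a
counterexample and prove the optimal replacement.}

\section{Introduction}

\subsection{Setting and Main Results}

Let $h_0$ be the Euclidean metric of $\R^m$, $m\ge3$, and let $h$ be a smooth
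Riemannian metric on $\R^m$ such that
\begin{equation}\label{AF}
h(p)=h_0+\OO_2(|p|^{-\tau})\quad\text{as }|p|\to\infty,
\qquad\text{for some }0<\tau\le1.
\end{equation}
Here $u=\OO_N(|p|^s)$ means that the $j$-th derivatives of $u$ are
$\OO(|p|^{s-j})$ for $0\le j\le N$. We write $D_\rho$ for the disk of radius
$\rho$ about $0\in\C$, and we set $x=x^1+ix^2$ and $r=|x|$.

Consider an immersion $\bxi:D_1\setminus\{0\}\to(\R^m,h)$ with second
fundamental form $\bA$ and mean curvature vector
$\bH=\frac12\mathrm{tr}\,\bA$. We call it a \emph{Willmore end} if it is critical
for $\int|\bH|^2d\mathrm{vol}_{\bxi^*h}$, complete at the origin, and satisfies
\begin{equation}\label{hyp}
\int|\bA|^2\,d\mathrm{vol}_{\bxi^*h}<\infty,\qquad
\mathrm{vol}_{\bxi^*h}\big(\{|\bxi|\le R\}\big)\le\Theta R^q
\quad\forall\,R\ge1,
\end{equation}
for some $\Theta$ and some $q<2+2\tau$. This is the setting of Bernard and
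Rivi\`ere \cite{BR}. They allow weak immersions, and reduce to smooth ones by the
local regularity theorem of \cite{MR}. We do the same (see Section \ref{quoted}).
All statements concern small $r$, and the disk is shrunk whenever convenient.

\begin{Prop}\label{param}
A Willmore end has a parametrization, conformal with respect to $h$, in which
\begin{equation}\label{size}
|\bxi|\simeq r^{-\theta}\qquad\text{and}\qquad|\nabla\bxi|\simeq r^{-\theta-1}
\end{equation}
for some integer $\theta\ge1$.
\end{Prop}

The integer $\theta$, written $\theta_0$ in \cite{BR}, is the multiplicity of the
end. The expansions below refer to this parametrization, and the three theorems
are numbered as their counterparts in \cite{BR}.

\begin{Th}\label{T1}
On a Willmore end, $|\bxi|\,|\bA|\to0$ as $x\to0$.
\end{Th}

The main result turns this into a power decay and gives the first terms of $\bxi$.

\begin{Th}\label{T2}
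Let $\bxi$ be a Willmore end of multiplicity $\theta$. There exist
$\ba,\ba_1,\ba_2\in\C^m$ such that, for every $\epsilon'>0$,
\begin{equation}\label{curv}
|\bA|\lesssim|\bxi|^{-1-\min\{\tau,\,1/\theta\}+\epsilon'}
\end{equation}
and
\begin{equation}\label{expan}
\bxi=\Re\big(\ba\,x^{-\theta}+\ba_1x^{1-\theta}
+\ba_2|x|^{-2\theta}x^{1+\theta}\big)
+\OO_2\big(|x|^{\theta(\tau-1)-\epsilon'}+|x|^{2-\theta-\epsilon'}\big).
\end{equation}
The vector $\ba=\ba_R+i\ba_I$ satisfies $|\ba_R|=|\ba_I|\neq0$ and
$\ba_R\cdot\ba_I=0$, and the tangent planes of $\bxi$ converge to
$\Pi:=\mathrm{span}(\ba_R,\ba_I)$. When $\theta\tau<1$, one may take
$\epsilon'=0$ and $\ba_1=\ba_2=\vec0$.
\end{Th}

\begin{Rm}\label{counter}
Theorem I.2 of \cite{BR} assumes in addition that $\tau>1-1/\theta$. It asserts
\eqref{expan}, and \eqref{curv} with $1/\theta$ in place of
$\min\{\tau,1/\theta\}$. Under that assumption the two exponents coincide, except
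when $\theta=1$ and $\tau<1$. In this case the bound
$|\bA|\lesssim|\bxi|^{-2+\epsilon'}$ stated in \cite{BR} is false. On $\R^3$, take
\[
h=\e^{2u}dp_1^2+\e^{-2u}dp_2^2+dp_3^2,\qquad u=p_3\,(1+|p|^2)^{-(1+\tau)/2}.
\]
This metric satisfies \eqref{AF}. The plane $\{p_3=0\}$ inherits the Euclidean
metric, and its principal curvatures are
$\pm\partial_3u=\pm(1+|p|^2)^{-(1+\tau)/2}$. It is therefore an embedded minimal
surface satisfying \eqref{hyp}, with $\theta=1$ and $|\bA|\simeq|p|^{-1-\tau}$.
So the exponent in \eqref{curv} cannot be improved in this case. All the other
assertions of \cite[Theorem I.2]{BR} are contained in Theorem \ref{T2}.
\end{Rm}

One more order is visible when the metric is asymptotically Schwarzschild, that
is, when
\begin{equation}\label{schw}
h(p)=\big(1+c|p|^{-1}\big)h_0+\OO_2(|p|^{-1-\kappa})
\qquad\text{with }c\in\R\text{ and }0<\kappa<1.
\end{equation}

\begin{Th}\label{T3}
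If $h$ satisfies \eqref{schw} and $\theta=1$, then
\begin{equation}\label{expschw}
\bxi=\Re\big(\ba\,x^{-1}+\ba_1+\ba_2|x|^{-2}x^{2}\big)+\bc_0\log|x|^2
+\OO_2(|x|^{\kappa}),
\end{equation}
where $\ba$ is as in Theorem \ref{T2}, $\ba_1,\ba_2\in\C^m$, and $\bc_0\in\R^m$
is orthogonal to $\Pi$.
\end{Th}

Up to conjugating $\ba_2$, this is the expansion of \cite[Theorem I.3]{BR}, with
no loss in the exponent of the remainder.

\begin{Co}\label{Cmin}
If the end in Theorem \ref{T3} is minimal, then near infinity it is the graph over
$\Pi$ of a map $y\mapsto\ba_0-2\bc_0\log|y|+\OO_2(|y|^{-\kappa})$ with values in
$\Pi^\perp$.
\end{Co}

For hypersurfaces, this description goes back to Schoen \cite{Sch} in Euclidean
space and to Carlotto \cite{Car} in asymptotically Schwarzschild spaces. In
\cite{BR}, the case $\theta=1$ is referred to as the embedded case. We keep
$\theta=1$ as the hypothesis, since the embedded minimal surface
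$z\mapsto(z^2,z)$ in $\R^4$ has $\theta=2$.

\medskip
The central difficulty is to pass from Theorem \ref{T1} to a power decay. For
point singularities in $\R^3$, Kuwert and Sch\"atzle \cite{KS2,KS3} did so by
treating the Willmore equation as a linear equation for the scalar mean curvature.
In higher codimension, \cite{BR0} and \cite{BR} use the conservation laws of
\cite{Riv}, which lead to auxiliary potentials solving a system with Jacobian
structure. In \cite{BR} this comes after an inversion of the end, and is followed
by a bootstrap in weighted Lebesgue spaces. More recently, Li and Yin
\cite{LY1,LY2} have given streamlined decay proofs in Euclidean space. They use
three-circle inequalities, proved by compactness, and remove a resonant Fourier
mode with the conservation laws; \cite{LY1} also relies on the
$\eps$-regularity theorem.

The proof below uses no inversion, no conservation law and no compactness
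argument, and it includes the $\eps$-regularity estimate that it needs. Its main
point is the choice of frame in Lemma \ref{key}, which makes the equation in any
codimension as tractable as the scalar one. The use of Cauchy's formula there is
an adaptation of the classical argument of Hartman and Wintner \cite{HW}. The
square-integrable modulus $\delta(r)$ comes from \cite{KS2,BR0,BR}.

\subsection{Reformulation of the Problem}

We work on the end itself. This section provides a first parametrization and
rewrites the Willmore equation as a first-order system. We denote by $\Gamma$ and
$\Riem$ the Christoffel symbols and the curvature tensor of $h$, evaluated along
$\bxi$. A dot denotes the Euclidean product, extended complex-bilinearly.

\subsubsection{A parametrization conformal for the Euclidean metric}

This step is as in \cite{BR}. Let $\bA_0$ and $\pi_0$ be the second fundamental
form and the normal projection for $h_0$. The vector $\bA(\partial_i,\partial_j)$
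differs from $\partial_i\partial_j\bxi+\Gamma(\partial_i\bxi,\partial_j\bxi)$ by a
tangent vector. Hence $\bA_0=\pi_0(\bA-\Gamma)$, and
\begin{equation}\label{A0}
|\bA_0|\lesssim|\bA|+|\Gamma|.
\end{equation}
Since $|\Gamma|\lesssim(1+|\bxi|)^{-1-\tau}$, splitting $\R^m$ into dyadic shells
and using \eqref{hyp} gives
\[
\int|\Gamma|^2\,d\mathrm{vol}_{\bxi^*h}\lesssim\sum_{j\ge0}2^{(q-2-2\tau)j}<\infty .
\]
Thus $\bA_0$ is square-integrable. By the theorem of Huber and
M\"uller--\v{S}ver\'ak (Section \ref{quoted}), the end has an
\emph{$h_0$-conformal} parametrization satisfying \eqref{size}.

\subsubsection{The Willmore equation as a first-order system}

Suppose that $\bxi^*h=\e^{2\lambda}|dx|^2$ in some chart. The Gauss formula and
the Gauss equation give
\begin{gather}
\Delta\bxi=2\e^{2\lambda}\bH-\sum_{j=1,2}\Gamma(\partial_j\bxi,\partial_j\bxi),
\label{lap}\\
|\nabla^2\bxi|\lesssim\e^{2\lambda}(|\bA|+|\Gamma|)+\e^\lambda|\nabla\lambda|,
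\qquad
|\Delta\lambda|\lesssim\e^{2\lambda}(|\bA|^2+|\Riem|).\notag
\end{gather}
The interior gradient estimate for $\lambda$ then yields the following fact, valid
for any conformal immersion, and in particular for $h=h_0$:
\begin{equation}\label{G}
\text{bounds for $\lambda,\bA,\Gamma,\Riem$ on $D_1$ give a bound for
$\nabla^2\bxi$ on $D_{1/2}$.}
\end{equation}
Let $\nabla^N$ be the normal connection. For a normal field $\vec V$, Weingarten's
formula reads
\begin{equation}\label{wein}
\partial_j\vec V=\nabla^N_j\vec V+\vec T-\Gamma(\partial_j\bxi,\vec V),
\qquad\text{with $\vec T$ tangent and }|\vec T|\lesssim\e^\lambda|\bA||\vec V|.
\end{equation}

In an orthonormal tangent frame $e_1,e_2$, the Willmore equation \cite{Wei,MR} is
\[
\Delta^N\bH+\sum_{i,j}\langle\bA(e_i,e_j),\bH\rangle_h\,\bA(e_i,e_j)
-2|\bH|_h^2\bH+\sum_i\big(\Riem(\bH,e_i)e_i\big)^N=\vec0 .
\]
All we retain from it is
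\begin{equation}\label{will}
|\Delta^N\bH|\lesssim(|\bA|^2+|\Riem|)\,|\bH|.
\end{equation}
Set $\partial=\frac12(\partial_1-i\partial_2)$,
$\db=\frac12(\partial_1+i\partial_2)$, and
\[
\bff:=\nabla^N_\partial\bH,\qquad\text{so that}\quad
|\bff|\simeq\e^\lambda|\nabla^N\bH|.
\]
We have $\nabla^N_{\db}\bff=\frac14\e^{2\lambda}\Delta^N\bH
+\frac12R^N(\db,\partial)\bH$. By the Ricci equation, the normal curvature
satisfies $|R^N|\lesssim|\bA|^2+|\Riem|$. Therefore
\begin{equation}\label{CR}
|\nabla^N_{\db}\bff|\lesssim\e^{2\lambda}(|\bA|^2+|\Riem|)\,|\bH|.
\end{equation}
The Codazzi equation and the fact that $\bH$ is real complete the system:
\begin{equation}\label{cod}
\nabla^N_{\db}\big(\bA(\partial,\partial)\big)
=\tfrac12\e^{2\lambda}\bff+\OO(\e^{3\lambda}|\Riem|),
\qquad\nabla^N_{\db}\bH=\overline{\bff}.
\end{equation}
Note also that $|\bA|\simeq\e^{-2\lambda}|\bA(\partial,\partial)|+|\bH|$.

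\section{Proofs of the Theorems}

\subsection{The Local Estimate and the Proof of Theorem \ref{T1}}

Estimates of the following type originate in \cite{KS1}. The rescaling in Step 2
is the usual one from minimal surface theory \cite{CS}.

\begin{Lma}\label{local}
Let $\bxi:\overline{D_1}\to(\R^m,h)$ be a smooth Willmore immersion, conformal for
$h_0$, with $\Lambda^{-1}\le|\nabla\bxi|\le\Lambda$. Assume that
$\frac12h_0\le h\le2h_0$ on its image, and put
\[
\eps:=\|\bA\|_{L^2}+\sup_{\bxi(D_1)}\big(|Dh|+|D^2h|\big).
\]
There exist $\eps_0$ and $C$, depending only on $\Lambda$ and $m$, such that
$\eps\le\eps_0$ implies
\[
|\bA|(0)+|\nabla^N\bH|(0)\le C\eps.
\]
\end{Lma}

\pf \emph{Step 1: the case $|\bA|\le1$ on $D_1$.} By \eqref{A0}, and by \eqref{G}
for $h_0$, the Hessian of $\bxi$ is bounded on $D_{1/2}$. So $\bxi^*h$ has bounded
Lipschitz norm there. The Korn--Lichtenstein theorem (Section \ref{quoted})
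reparametrizes a neighborhood of the origin by $D_1$, conformally for $h$ and with
$|\lambda|\le C$. In this chart, \eqref{wein}, \eqref{CR} and \eqref{cod} show that
\[
W:=\big(\bA(\partial,\partial),\bH,\bff\,\big)\qquad\text{satisfies}\qquad
|\db W|\le C(|W|+\eps).
\]
Testing \eqref{will} against $\chi^2\bH$, with $\chi$ a cut-off function, gives
$\|\bff\|_{L^2(D_{1/2})}\le C\|\bH\|_{L^2(D_1)}$. Hence
$\|W\|_{L^2(D_{1/2})}\le C\eps$. The interior $L^p$ estimate for $\db$, used with
$p=2$ and then with $p=4$, together with Sobolev's embedding, gives
$|W(0)|\le C\eps$.

\emph{Step 2: the general case.} Suppose that $s\le1-|x_0|$. Replacing $\bxi$ by
$s^{-1}\bxi(x_0+s\,\cdot)$ and $h$ by $h(s\,\cdot)$ preserves the hypotheses, does
not increase $\eps$, and multiplies $|\bA|$ by $s$. Let $x_0$ maximize
$(1-|x|)|\bA|(x)$. If the maximum exceeds $1$, take $s=1/(2|\bA|(x_0))$, which is
less than $(1-|x_0|)/2$. The rescaled immersion then has $|\bA|\le1$ on $D_1$ and
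$|\bA|(0)=1/2$. This contradicts Step 1 when $\eps_0$ is small. So the maximum is
at most $1$, and Step 1 applies to the rescaling with $x_0=0$ and $s=1/2$.
\qed

Now let $\bxi$ be a Willmore end in its $h_0$-conformal parametrization. For
$|x_0|=r$ small, apply the lemma to the immersion
$r^\theta\bxi(x_0+\frac r2\,\cdot)$ and the metric $h(r^{-\theta}\,\cdot)$. By
\eqref{size} and \eqref{AF}, the constant $\Lambda$ is independent of $x_0$, and
the first two derivatives of this metric are $\OO(r^{\theta\tau})$ on the image.
We obtain, with $K=2$,
\begin{equation}\label{pointwise}
r^{-\theta}|\bA|+r^{-2\theta}|\nabla^N\bH|\lesssim\delta(r)
:=\|\bA\|_{L^2(D_{Kr}\setminus D_{r/K})}+r^{\theta\tau/2}.
\end{equation}
The $L^2$ norm is taken for the induced metric. By \eqref{hyp} and Fubini's
theorem, for any fixed $K$,
\begin{equation}\label{dini}
\eta(\rho):=\sup_{t\le\rho}\delta^2(t)+\int_0^\rho\delta^2(t)\,\frac{dt}{t}
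\longrightarrow0\qquad\text{as }\rho\to0.
\end{equation}
As $|\bxi|\simeq r^{-\theta}$, this proves Theorem \ref{T1}.\qed

\subsection{Isothermal Coordinates and the Proof of Proposition \ref{param}}

By \eqref{pointwise} and \eqref{A0}, we have $|\bA_0|\lesssim r^\theta$. Applying
\eqref{G} for $h_0$ to the rescaled disks above gives $\bxi=\OO_2(r^{-\theta})$.
Consequently
\[
2|\nabla\bxi|^{-2}\,\bxi^*h=|dx|^2+\OO_1(r^{\theta\tau}),
\]
and this metric extends H\"older continuously across the origin. By the
Korn--Lichtenstein theorem, it becomes conformal after a $C^1$ change of variable
that fixes the origin and is smooth elsewhere. Such a change preserves
\eqref{size}, which proves Proposition \ref{param}.\qed

From now on we use the new coordinate. The estimate \eqref{pointwise} remains true
with a larger $K$, and \eqref{G}, now applied for $h$, gives
$\bxi=\OO_2(r^{-\theta})$ again. Thus $\e^\lambda\simeq r^{-\theta-1}$, and
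\begin{gather}
\e^\lambda|\bA|\lesssim\delta/r,\qquad|\bH|\lesssim\delta\,r^\theta,\qquad
|\bff|\lesssim\delta\,r^{\theta-1},\label{b1}\\
|h-h_0|+r\,\e^\lambda|\Gamma|+r^2\e^{2\lambda}|\Riem|
\lesssim r^{\theta\tau}\le\delta^2,\label{b2}\\
\e^{2\lambda}=\OO_1(r^{-2\theta-2}),\qquad
\sum_j\Gamma(\partial_j\bxi,\partial_j\bxi)=\OO_1(r^{\theta\tau-\theta-2}).
\label{b3}
\end{gather}

\subsection{Decay of the Mean Curvature}

If $\bff$ is viewed as a $\C^m$-valued function, \eqref{wein} contributes to
$\db\bff$ a term of size $\delta|\bff|/r$, and $\delta/r$ need not be integrable.
That term, however, is tangential. Pairing $\bff$ with almost normal vectors
therefore gains a second factor $\delta$.

\begin{Lma}\label{key}
For every $\alpha\in(0,1)$, we have $\bff=\OO(r^{\theta-1+\alpha})$ and
$\bH=\OO_1(r^{\theta+\alpha})$.
\end{Lma}

\pf \emph{Step 1: the frame.} By \eqref{A0}, \eqref{b1} and \eqref{b2}, the tangent
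plane moves by $\OO(\delta(r))$ along the circle $\partial D_r$, and $h$ is within
$\OO(\delta^2)$ of $h_0$ there. So if $\vec T$ is tangent at one point of this
circle and $\vec V$ is normal at another, then
\begin{equation}\label{angle}
|\vec T\cdot\vec V|\lesssim\delta\,|\vec T||\vec V|.
\end{equation}
Choose an $h$-orthonormal normal frame $\bnu_1(r),\dots,\bnu_{m-2}(r)$ along the
positive real axis, parallel for $\nabla^N$. Define $F=(F_1,\dots,F_{m-2})$ by
\[
F_k(x):=\bff(x)\cdot\bnu_k(|x|).
\]
The normal spaces at $x$ and at $|x|$ are $\OO(\delta)$-close, so
$|F|\simeq|\bff|$. Moreover,
\[
\db F_k=\db\bff\cdot\bnu_k+\frac{x}{2r}\,\bff\cdot\bnu_k'.
\]
By \eqref{wein} and \eqref{CR}, the vector $\db\bff$ is the sum of a tangent vector
at $x$ of size $\OO(\delta|\bff|/r)$ and an error
$\OO(\delta^2|\bff|/r+\delta^2|\bH|/r^2)$. Likewise, $\bnu_k'$ is the sum of a
tangent vector at $|x|$ of size $\OO(\delta/r)$ and an error $\OO(\delta^2/r)$.
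Applying \eqref{angle} to both tangent vectors, we find
\begin{equation}\label{dF}
|\db F|\lesssim\delta^2\Big(\frac{|\bff|}{r}+\frac{|\bH|}{r^2}\Big).
\end{equation}

\emph{Step 2: Cauchy's formula.} Put
\[
u:=x^{-\theta}F,\qquad M(\rho):=\sup_{0<|x|\le\rho}|x||u(x)|.
\]
By \eqref{b1}, $M(\rho)\to0$ as $\rho\to0$. On $D_\rho$ we have
$|\bff|\lesssim M(\rho)r^{\theta-1}$. Since $\bH\to\vec0$ at the origin and
$\big|\nabla|\bH|_h\big|\lesssim|\bff|$, integration along rays gives
$|\bH|\lesssim M(\rho)r^\theta$. Hence \eqref{dF} becomes
\[
|\db u|\lesssim M(\rho)\,\delta^2(r)\,r^{-2}\qquad\text{on }D_\rho\setminus\{0\}.
\]
Write the Cauchy--Pompeiu formula on $D_\rho\setminus D_t$ and let $t\to0$. The
inner boundary term disappears because $M(t)\to0$. For $0<|x|\le\rho/2$, we are
left with
\[
|x||u(x)|\le\frac{2|x|}{\rho}M(\rho)
+CM(\rho)\int_{D_\rho}\frac{|x|\,\delta^2(|y|)}{|y|^2|y-x|}\,dy^1dy^2 .
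\]
The region $|y-x|\ge|x|/2$ contributes at most $4\pi\int_0^\rho\delta^2dt/t$ to the
integral. Its complement, where $|y|\ge|x|/2$, contributes at most
$4\pi\sup_{t\le\rho}\delta^2$. Thus
\[
M(\sigma\rho)\le\big(2\sigma+C\eta(\rho)\big)M(\rho)
\qquad\forall\,\sigma\in(0,1/2].
\]
Fix $\sigma$ with $3\sigma\le\sigma^\alpha$. By \eqref{dini}, we have
$M(\sigma\rho)\le\sigma^\alpha M(\rho)$ for all small $\rho$, and iteration gives
$M(\rho)=\OO(\rho^\alpha)$. This is the required bound on $\bff$ and on $\bH$.
Finally, \eqref{wein} gives $|\nabla\bH|\lesssim|\bff|+|\bH|/r$.
\qed

\subsection{The Expansion and the Proof of Theorem \ref{T2}}

It remains to integrate \eqref{lap}, for which we use the elementary
Lemma \ref{linear}.

\subsubsection{The leading term and the second fundamental form}

Let $\beta\in(0,1)$ satisfy $\beta\le\theta\tau$. By \eqref{lap}, \eqref{b3} and
Lemma \ref{key}, we have $\Delta\bxi=\OO_1(r^{\beta-\theta-2})$. Lemma
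\ref{linear}(ii) and $|\bxi|\simeq r^{-\theta}$ give
\begin{equation}\label{first}
\bxi=\Re(\ba\,x^{-\theta})+\OO_2(r^{\beta-\theta}),\qquad\ba\neq\vec0 .
\end{equation}
In particular, $x^{\theta+1}\partial\bxi\to-\theta\ba/2$. The conformality
relation $h(\partial\bxi,\partial\bxi)=0$ then gives $\ba\cdot\ba=0$. This means
that $\ba_R$ and $\ba_I$ are orthogonal and of equal length, and it follows that
the tangent planes converge to $\Pi$. We also get
\begin{equation}\label{factor}
2\e^{2\lambda}=4h(\partial\bxi,\db\bxi)
=\theta^2|\ba|^2r^{-2\theta-2}\big(1+\OO_1(r^\beta)\big).
\end{equation}
Since $\partial\bxi$ is tangent, $\bA(\partial,\partial)$ is the normal part of
\[
\partial^2\bxi+(\theta+1)x^{-1}\partial\bxi+\Gamma(\partial\bxi,\partial\bxi).
\]
The leading term of \eqref{first} cancels in this expression, which is therefore
$\OO(r^{\beta-\theta-2})$. Together with Lemma \ref{key}, this yields
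\begin{equation}\label{Abeta}
|\bA|\lesssim r^{\theta+\beta}\simeq|\bxi|^{-1-\beta/\theta}.
\end{equation}
Taking $\beta$ close to $\min\{1,\theta\tau\}$ proves \eqref{curv}. If
$\theta\tau\le1$, it also proves \eqref{expan}, with $\ba_1=\ba_2=\vec0$. If
$\theta\tau<1$, the choice $\beta=\theta\tau$ is allowed and gives the last
assertion of the theorem.

\subsubsection{The next terms}

Assume that $\theta\tau\ge1$. Let $\gamma\in(1,2)$, and take
$\alpha=\beta=\gamma/2$. Inserting \eqref{Abeta}, \eqref{b2} and Lemma \ref{key}
into \eqref{wein} and \eqref{CR} gives
\[
\db\bff=\OO(r^{\theta+\gamma-2}),\qquad
\partial\bH=\bff+\OO(r^{\theta+\gamma-1}).
\]
Since $\bff=\mathrm{o}(r^{\theta-1})$, Lemma \ref{linear}(i) shows that
$\bff=\vec E\,x^\theta+\OO(r^{\theta+\gamma-1})$ for some $\vec E\in\C^m$.
Integrating from the origin, we obtain
\[
\bH=\frac{2}{\theta+1}\,\Re\big(\vec E\,x^{\theta+1}\big)
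+\OO_1(r^{\theta+\gamma}).
\]
Multiply this by \eqref{factor}, noting that $1+\beta\ge\gamma$ and that
$\Delta(x\bar x^{-\theta})=-4\theta\,r^{-2\theta-2}x^{\theta+1}$. With
$\ba_2:=-\theta|\ba|^2\vec E/(2\theta+2)$, equation \eqref{lap} becomes
\begin{equation}\label{second}
\Delta\big(\bxi-\Re(\ba_2\,x\bar x^{-\theta})\big)
=-\sum_j\Gamma(\partial_j\bxi,\partial_j\bxi)+\OO_1(r^{\gamma-\theta-2}).
\end{equation}

In the remaining case $\theta\tau>1$, we may choose $\gamma\le\theta\tau$. By
\eqref{b3}, the whole right-hand side of \eqref{second} is then
$\OO_1(r^{\gamma-\theta-2})$. Lemma \ref{linear}(ii), with $s=\gamma-\theta<0$,
gives
\[
\bxi=\Re\big(\ba\,x^{-\theta}+\ba_1x^{1-\theta}+\ba_2\,x\bar x^{-\theta}\big)
+\OO_2(r^{\gamma-\theta}).
\]
The coefficients do not depend on $\gamma$, as the remainder is of smaller order
than each displayed term. Since $x\bar x^{-\theta}=|x|^{-2\theta}x^{1+\theta}$,
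taking $\gamma$ close to $\min\{2,\theta\tau\}$ proves \eqref{expan}.\qed

\subsection{Asymptotically Schwarzschild Spaces and the Proofs of Theorem
\ref{T3} and Corollary \ref{Cmin}}

Here $\theta=\tau=1$. Under \eqref{schw}, the Christoffel symbols are given, up to
coefficients of order $\OO_1(|p|^{-2-\kappa})$, by
\[
\Gamma^0_p(X,X)=2(X\cdot w)X-|X|^2w,\qquad w=-\frac{c\,p}{2|p|^3}.
\]
Let $\bxi_0=\Re(\ba\,x^{-1})$. By \eqref{first} with $\beta=\kappa$,
\[
\sum_j\Gamma(\partial_j\bxi,\partial_j\bxi)
=\sum_j\Gamma^0_{\bxi_0}(\partial_j\bxi_0,\partial_j\bxi_0)+\OO_1(r^{\kappa-2}).
\]
The sum on the right vanishes, because $w(\bxi_0)$ lies in $\Pi$ and
$\partial_1\bxi_0,\partial_2\bxi_0$ are orthogonal vectors of equal length
spanning $\Pi$. So the right-hand side of \eqref{second}, with $\gamma=1+\kappa$,
is $\OO_1(r^{\kappa-2})$. Lemma \ref{linear}(ii) with $s=\kappa$ gives
\eqref{expschw}.

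To locate $\bc_0$, write $x=r\e^{i\varphi}$ and differentiate \eqref{expschw}:
\[
x^2\partial\bxi=-\tfrac12\ba+x\big(\bc_0+i\,\Im(\ba_2\e^{2i\varphi})\big)
+\OO(r^{1+\kappa}).
\]
By conformality and \eqref{schw}, the dot product of this vector with itself is
$\OO(r^{1+\kappa})$. As $\ba\cdot\ba=0$, it follows that
$\ba\cdot\big(\bc_0+i\,\Im(\ba_2\e^{2i\varphi})\big)=0$ for every $\varphi$.
Averaging in $\varphi$ gives $\ba\cdot\bc_0=0$. Since $\bc_0$ is real, it is
orthogonal to $\Pi$. This proves Theorem \ref{T3}.\qed

If the end is minimal, then $\vec E=\vec0$, and so $\ba_2=\vec0$. Identify $\Pi$
with $\C$ in such a way that $\bxi_0=\zeta:=|\ba_R|/x$. The component of $\bxi$ in
$\Pi$ is $y=\zeta+\OO_2(1)$ as $\zeta\to\infty$. Hence $\zeta\mapsto y$ is a
diffeomorphism between neighborhoods of infinity, whose inverse has the same form.
In particular,
\[
\log|x|^2=2\log|\ba_R|-2\log|y|+\OO_2(|y|^{-1}).
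\]
Substituting this in the $\Pi^\perp$-component of \eqref{expschw} proves Corollary
\ref{Cmin}.\qed

\appendix
\section{Appendix}

\subsection{Quoted Results}\label{quoted}

Apart from the structure equations of a submanifold and textbook interior
estimates for $\Delta$ and $\db$, we have used the following three results. Only
the last one involves the Willmore equation, and it is not needed if $\bxi$ is
assumed smooth.

\medskip\noindent
\textbf{Huber and M\"uller--\v{S}ver\'ak} (\cite{Hub}, \cite[Section 4.2]{MS}).
{\it Let $\bxi$ be a smooth immersion of a punctured disk into $(\R^m,h_0)$,
complete at the puncture, with square-integrable second fundamental form. Then a
neighborhood of the puncture has a conformal parametrization by a punctured disk
in which \eqref{size} holds for some integer $\theta\ge1$.}

The references treat complete surfaces without boundary. An end becomes such a
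surface once it is capped off by an immersed disk in $\R^{m+2}$.

\medskip\noindent
\textbf{Korn--Lichtenstein} (see \cite{Che}).
{\it Let $g$ be a metric on $D_\rho$ with
$\Lambda^{-1}|dx|^2\le g\le\Lambda|dx|^2$ and $\|g\|_{C^{0,\alpha}}\le\Lambda$,
where $0<\alpha<1$. There is a $C^1$ diffeomorphism $\psi$ from $D_1$ onto a
neighborhood of $0$ such that $\psi(0)=0$ and $\psi^*g=\e^{2\lambda}|dx|^2$, with
$|\lambda|\le C(\Lambda,\alpha,\rho)$. The map $\psi$ is smooth wherever $g$ is.}

\medskip\noindent
\textbf{Mondino--Rivi\`ere} (\cite{MR}).
{\it A conformal Lipschitz immersion of a disk into a smooth Riemannian manifold,
with bounded conformal parameter $\lambda$ and square-integrable second
fundamental form, is smooth if it solves the Willmore equation weakly.}

\subsection{A Weighted Elliptic Result}

The following fact is standard. The sums in it run over finitely many integers
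$k$, and the functions are smooth on a punctured disk.

\begin{Lma}\label{linear}
Let $s\in\R\setminus\mathbb Z$ and $N\in\mathbb N$.
\begin{itemize}
\item[(i)] If $v=\OO(r^{-N})$ and $\db v=\OO(r^{s-1})$, then
$v=\sum_{k<s}c_kx^k+\OO(r^s)$.
\item[(ii)] If $u$ is real, $\nabla u=\OO(r^{-N})$ and
$\Delta u=\OO_1(r^{s-2})$, then
\[
u=\Re\sum_{k<s}c_kx^k+b\log r^2+\OO_2(r^s),
\]
where $b$ is real, and $b=0$ when $s<0$.
\end{itemize}
\end{Lma}

\pf (i) After multiplying $v$ by an integer power of $x$, we may assume that
$-1<s<0$. The Cauchy transform $w$ of $\db v$ on a small disk then satisfies
\[
|w(x)|\lesssim\int_{\C}\frac{|y|^{s-1}}{|y-x|}\,dy^1dy^2=C|x|^s .
\]
The difference $v-w$ is holomorphic on the punctured disk, with at most a pole at
the origin. Its regular part is bounded, hence $\OO(r^s)$.

(ii) By (i), $\partial u=\sum_{k<s-1}d_kx^k+\OO(r^{s-1})$. The term $d_{-1}x^{-1}$
occurs only when $s>0$. In that case $d_{-1}$ is real, because
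$2\,\Re\oint\partial u\,dx=\oint du=0$ on every small circle. Subtracting from $u$
the harmonic function
\[
2\,\Re\sum_{k\neq-1}\frac{d_k\,x^{k+1}}{k+1}+d_{-1}\log r^2
\]
leaves a function $w$ with $\nabla w=\OO(r^{s-1})$. By integration,
$w=\OO(r^s)$, after subtracting a constant if $s>0$. Since
$\Delta w=\OO_1(r^{s-2})$, the interior Schauder estimate on the disk of radius
$r/2$ about $x$ gives $\nabla^2w=\OO(r^{s-2})$.
\qed

\end{document}
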